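\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\boldsymbol\Phi}
\newcommand{\bpp}{\boldsymbol\Psi}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the Chae--Wolf Liouville theorems\\
for the stationary MHD and Hall-MHD systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chae and Wolf proved that a smooth stationary MHD flow in $\R^3$ vanishes if its
velocity and magnetic field have matrix potentials whose $L^6$ mean oscillations
on the ball of radius $r$ are $O(r^{1/6})$. Under a further growth condition on
the magnetic field they proved the same for the Hall-MHD system. We derive both
theorems, at full strength, from one energy estimate with a logarithmic cut-off.
For the MHD system the estimate reads
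\[
\int_{|x|<r}\big(|\nabla u|^2+|\nabla B|^2\big)\,dx\le \frac{c}{\log (R/r)},
\qquad 1\le r\le R/2,
\]
and it remains only to let $R\to\infty$. The pressure is controlled by applying
the usual estimate on balls to the superlevel sets of a radial weight.

\medskip
\noindent{\bf Keywords:} stationary MHD system, Hall-MHD system, Liouville
theorem, logarithmic cut-off
\end{abstract}

\section{Introduction}

A steady, incompressible, electrically conducting fluid filling $\R^3$ obeys
\[
\text{(MHD)}\qquad
\left\{\begin{aligned}
&-\Delta u+(u\cdot\nabla)u=-\nabla p+(B\cdot\nabla)B,\\
&-\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u=0,\\
&\nabla\cdot u=\nabla\cdot B=0,
\end{aligned}\right.
\]
with velocity $u$, magnetic field $B$ and pressure $p$. The stationary
Navier--Stokes equations are the case $B=0$. The Liouville problem asks which
conditions at infinity force a solution to be trivial.

The conditions studied here concern potentials. A matrix field $\bp$ is a
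\emph{potential} of $u$ if $\nabla\cdot\bp=u$, that is,
$\sum_i\partial_i\Phi_{ij}=u_j$ as distributions. Seregin \cite{ser1,ser2}
proved Liouville theorems for Navier--Stokes flows with a potential in $BMO$,
and Schulz \cite{sch} extended the first of them to (MHD). Chae and Wolf allowed
the mean oscillation of the potentials to grow, in \cite{cw1} for the
Navier--Stokes equations and in \cite{cw2} for the MHD and Hall-MHD systems.
Chae, Kim and Wolf \cite{ckw} then treated other integrability exponents; see
also \cite{ccy,cny}. For skew-symmetric potentials, logarithmic improvements were
obtained by Bang and Yang \cite{by} and by Loong and Yang \cite{ly}. The purpose
of this note is to give a simpler proof of the theorems of \cite{cw2}.

We write $B(r)$ for the ball of radius $r$ about the origin and $f_D$ for the
mean of $f$ over a set $D$. The first result is \cite[Theorem 1.1]{cw2}. The
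potentials are taken smooth there, which we shall not need.

\begin{thm}\label{thm1}
Let $(u,B,p)$ solve {\rm(MHD)} and be smooth. Assume that $u$ and $B$ have
potentials $\bp,\bpp\in L^6_{loc}(\R^3;\R^{3\times3})$ such that, for some
constant $C$ and all $r>1$,
\begin{equation}\label{osc}
\frac1{|B(r)|}\int_{B(r)}\big(|\bp-\bp_{B(r)}|^6+|\bpp-\bpp_{B(r)}|^6\big)\,dx
\le Cr .
\end{equation}
Then $u=B=0$ and $p$ is constant.
\end{thm}

For potentials in $BMO$ the left-hand side of \eqref{osc} is bounded, by the
John--Nirenberg inequality. This gives \cite[Corollary 1.2]{cw2}.

\begin{cor}
Every smooth solution of {\rm(MHD)} with $u,B\in BMO^{-1}(\R^3)$ has $u=B=0$.
\end{cor}

When the Hall effect is taken into account, the system becomes
\[
\text{(HMHD)}\qquad
\left\{\begin{aligned}
&-\Delta u+(u\cdot\nabla)u=-\nabla p+(B\cdot\nabla)B,\\
&-\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u
   =\nabla\times((\nabla\times B)\times B),\\
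&\nabla\cdot u=\nabla\cdot B=0,
\end{aligned}\right.
\]
and the corresponding result is \cite[Theorem 1.3]{cw2}.

\begin{thm}\label{thm2}
Let $(u,B,p)$ solve {\rm(HMHD)} and be smooth. Assume that $u$ and $B$ have
potentials as in Theorem~\ref{thm1}, and that
\begin{equation}\label{hall}
\lim_{r\to\infty}r^{-8}\int_{B(r)}|B-B_{B(r)}|^6\,dx=0 .
\end{equation}
Then $u=B=0$ and $p$ is constant.
\end{thm}

The proofs in \cite{cw2,ckw} have three stages. An energy estimate and
Giaquinta's iteration lemma show that the Dirichlet integral is finite. Then the
scaled $L^3$ norms on annuli are shown to decay. Finally, a second energy
estimate shows that the Dirichlet integral is zero. For (HMHD) the Hall term is
estimated three times, and two applications of the iteration lemma are followed
by a dyadic iteration. The proofs in \cite{by,ly} keep an iteration over radii
and combine it with Bogovski\u{\i}'s operator on annuli and a differential
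inequality of Saint-Venant type.

We replace the three stages by the single inequality \eqref{main} below.
Theorem~\ref{thm1} follows from it with no iteration, and Theorem~\ref{thm2}
needs only a short dyadic recursion in addition. The test function is the fourth
power of a logarithmic cut-off. The obstacle to such a choice is the pressure,
which has to be estimated with a weight that extends over many scales and
vanishes at the edge of its support. This is possible because the weight is
radially nonincreasing, so that it is a superposition of indicator functions of
balls, and because $u$ has no flux through spheres, so that a different constant
may be subtracted from $p$ on each ball.

Several ingredients are borrowed. The joint treatment of the two systems, the
integration by parts against the potential in the $L^3$ norm, the bound on mean
values and the idea of playing a dyadic recursion against polynomial growth come
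from \cite{cw1,cw2}. Absorbing error terms by a power of a cut-off is the test
function method, for which see \cite{mp}, and logarithmic cut-offs are classical
in the study of parabolicity, for which see \cite{gri}. Superposition of balls
was used by Dyda and Kassmann \cite{dk} to prove weighted Poincar\'e
inequalities.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

The two systems are the cases $\alpha=0$ and $\alpha=1$ of
\begin{align}
&-\Delta u+(u\cdot\nabla)u=-\nabla p+(B\cdot\nabla)B,\label{equ}\\
&-\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u
  =\alpha\,\nabla\times((\nabla\times B)\times B),\label{eqB}
\end{align}
with $\nabla\cdot u=\nabla\cdot B=0$. Put
\[
U=(u,B),\qquad A=(\bp,\bpp),\qquad M=1+|A|,
\]
so that $U_j=\sum_i\partial_iA_{ij}$ for $1\le j\le6$. Constants $c$ may depend
on $A$, but never on a radius.

Besides the inequalities of H\"older, Young and Sobolev--Poincar\'e, we use one
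standard linear estimate \cite[Lemma II.2.1.1]{sohr}. If $D\subset\R^3$ is a
ball, and a function $q$ and a matrix field $F$, smooth on $\overline D$, satisfy
$\nabla q=\nabla\cdot F$, then
\begin{equation}\label{necas}
\int_D|q-q_D|^{3/2}\,dx\le c\int_D|F|^{3/2}\,dx .
\end{equation}
By scaling, $c$ does not depend on $D$.

\medskip
\noindent\emph{Two consequences of \eqref{osc}.}
For $k\ge1$, \eqref{osc} and H\"older's inequality give
$|A_{B(2^k)}-A_{B(2^{k-1})}|\le c\,2^{k/6}$. Summing, we get
$|A_{B(2^k)}|\le c\,2^{k/6}$. Hence, first for $s=2^k$ and then for all $s\ge1$,
\begin{equation}\label{growth}
\int_{B(s)}M^6\,dx\le c\,s^4 .
\end{equation}
Next let $f$ be $u$ or $B$, and take $\chi\in C_c^\infty(B(s))$ with
$\int\chi\,dx=1$ and $|\chi|+s|\nabla\chi|\le cs^{-3}$. By \eqref{growth},
$|\int\chi f\,dx|\le\int M|\nabla\chi|\,dx\le cs^{-5/6}$. Since
$f_{B(s)}=\int\chi f\,dx-\int\chi\,(f-f_{B(s)})\,dx$, it follows that
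\begin{equation}\label{mean}
\|f\|_{L^6(B(s))}\le c\,\|f-f_{B(s)}\|_{L^6(B(s))}+c\,s^{-1/3},\qquad s\ge1 .
\end{equation}

\medskip
\noindent\emph{The energy estimate.}
Let $1\le r\le R/2$ and $\rho(x)=\max\{r,|x|\}$. We claim that \eqref{osc} alone
implies
\begin{equation}\label{main}
\int_{B(r)}|\nabla U|^2\,dx\le c\,\frac{1+\alpha S^{2/3}}{\log(R/r)},
\qquad\text{where}\quad S=\int_{B(R)}\frac{|B|^6}{\rho^4}\,dx .
\end{equation}
In its proof, integrals without a stated domain are taken over $B(R)$. On this
ball set
\[
L=\log\frac Rr\ge\log2,\qquad \eta=\log\frac R\rho,\qquad
w=\frac{\eta^3}{\rho}.
\]
The functions $\eta$ and $w$ are Lipschitz, radial, nonincreasing in $|x|$ and
zero on $\partial B(R)$, and $\eta=L$ on $B(r)$. Moreover
\begin{equation}\label{grad}
\nabla(\eta^4)=-4w\nabla\rho,\qquad
|\nabla w|\le\frac{(3+\eta)\eta^2}{\rho^2}\le cL\,w^{2/3}\rho^{-4/3}.
\end{equation}
Cover $B(R)$ by $B(r)$ and at most $cL$ shells $B(2^kr)\setminus B(2^{k-1}r)$.
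From \eqref{growth} and its consequence $\int_{B(s)}M^3\,dx\le cs^{7/2}$ we get
\begin{equation}\label{weights}
\int\frac{M^6}{\rho^4}\,dx\le cL,\qquad
\int\frac{M^3}{\rho^4}\,dx\le c\sum_{k\ge0}(2^kr)^{-1/2}\le c .
\end{equation}
We shall compare the three finite quantities
\[
E=\int\eta^4|\nabla U|^2\,dx,\qquad N=\int w|U|^3\,dx,\qquad
P=\int w\,M^{3/2}|\nabla U|^{3/2}\,dx .
\]

Test \eqref{equ} with $\eta^4u$ and \eqref{eqB} with $\eta^4B$, and add. As
$(\nabla\times B)\times B$ is orthogonal to $\nabla\times B$, the result is
\begin{equation}\label{energy}
\begin{aligned}
E={}&\int\Big(pu+\tfrac12|U|^2u-(u\cdot B)B-\tfrac12\nabla|U|^2\Big)
      \cdot\nabla(\eta^4)\,dx\\
&+\alpha\int\big((\nabla\times B)\times B\big)\cdot
      \big(\nabla(\eta^4)\times B\big)\,dx .
\end{aligned}
\end{equation}
Consider the pressure term first. Let $D$ be any ball centred at the origin.
Since $u$ has zero flux through every sphere, $\int_Du\cdot\nabla\rho\,dx=0$.
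By \eqref{equ}, we may apply \eqref{necas} with $q=p$ and
$F=\nabla u-u\otimes u+B\otimes B$. With Young's inequality this gives
\[
\Big|\int_Dp\,u\cdot\nabla\rho\,dx\Big|\le\int_D|p-p_D|\,|u|\,dx
\le c\int_D\big(|U|^3+|\nabla U|^{3/2}\big)\,dx .
\]
For $t>0$ the set $\{w>t\}$ is such a ball or is empty. Take $D=\{w>t\}$ and
integrate in $t$. Since $w=\int_0^\infty\mathbf 1_{\{w>t\}}\,dt$ and $M\ge1$,
Fubini's theorem yields
\[
\Big|\int w\,p\,u\cdot\nabla\rho\,dx\Big|
\le c\int w\big(|U|^3+|\nabla U|^{3/2}\big)\,dx\le c\,(N+P).
\]
The other terms in the first line of \eqref{energy} obey the same bound, because
$|U||\nabla U|\le|U|^3+|\nabla U|^{3/2}$. The integrand of the Hall term is at
most a constant times
\[
w|B|^2|\nabla B|=\big(\eta^2|\nabla B|\big)\big(w^{1/3}|B|\big)
\big(\rho^{-2/3}|B|\big).
\]
H\"older's inequality therefore leads to
\begin{equation}\label{E}
E\le c\,(N+P)+c\,\alpha\,E^{1/2}N^{1/3}S^{1/6}.
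\end{equation}

It remains to bound $P$ and $N$. By H\"older's inequality and \eqref{weights},
\begin{equation}\label{P}
P=\int\big(\eta^4|\nabla U|^2\big)^{3/4}\Big(\frac{M^6}{\rho^4}\Big)^{1/4}dx
\le c\,E^{3/4}L^{1/4}.
\end{equation}
The field $w|U|U$, extended by zero, is Lipschitz with compact support, so it may
be used to test $U=\nabla\cdot A$. Using \eqref{grad} and H\"older's inequality,
we find
\begin{align*}
N&=-\sum_{i,j}\int A_{ij}\,\partial_i\big(w|U|U_j\big)\,dx
\le c\int wM|U||\nabla U|\,dx+c\int M|U|^2|\nabla w|\,dx\\
&\le c\,N^{1/3}P^{2/3}
  +cL\,N^{2/3}\Big(\int\frac{M^3}{\rho^4}\,dx\Big)^{1/3}.
\end{align*}
By \eqref{weights} and Young's inequality,
\begin{equation}\label{N}
N\le c\,(P+L^3).
\end{equation}

Now put $Y=E+L^3$. Since $L\ge\log2$ and $L^3\le(YL)^{3/4}$, the bounds
\eqref{P} and \eqref{N} give $N+P+L^3\le c\,(YL)^{3/4}$. Inserting this in
\eqref{E}, we obtain
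\[
Y\le c\,(YL)^{3/4}+c\,\alpha\,Y^{3/4}L^{1/4}S^{1/6}
 \le c\,(YL)^{3/4}\big(1+\alpha S^{1/6}\big).
\]
Thus $Y\le cL^3(1+\alpha S^{2/3})$. As
$L^4\int_{B(r)}|\nabla U|^2\,dx\le E\le Y$, this proves \eqref{main}.

\medskip
\noindent\emph{Conclusion for $\alpha=0$.}
Fix $r$ and let $R\to\infty$ in \eqref{main}. Then $\nabla U=0$ on $B(r)$, and
since $r\ge1$ is arbitrary, $U$ is constant. Now \eqref{mean} gives
$|U|\le cs^{-5/6}$ for all $s\ge1$. Hence $U=0$, and $\nabla p=0$ by
\eqref{equ}. This proves Theorem~\ref{thm1}.

\medskip
\noindent\emph{Conclusion for $\alpha=1$.}
Let $b(r)=\|B\|_{L^6(B(r))}$. By \eqref{hall} and \eqref{mean},
$b(r)=o(r^{4/3})$ as $r\to\infty$. For $R=2r$ we have $S\le r^{-4}b(2r)^6$. Hence
\eqref{mean}, the Sobolev--Poincar\'e inequality and \eqref{main} show that, for
a fixed constant $c_0$ and all large $r$,
\[
b(r)\le c+c\,\|\nabla B\|_{L^2(B(r))}\le c_0+c_0\,r^{-4/3}b(2r)^2
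\le c_0+\tfrac14\,b(2r).
\]
Applying this $k$ times gives $b(r)\le\frac43c_0+4^{-k}b(2^kr)$, and the last
term tends to zero as $k\to\infty$ because $2^{4/3}<4$. So $B\in L^6(\R^3)$.
Since $\rho\ge1$, it follows that $S\le\|B\|_{L^6(\R^3)}^6$ for all $r$ and $R$.
We may therefore let $R\to\infty$ in \eqref{main} and finish as for $\alpha=0$.
This proves Theorem~\ref{thm2}.\hfill$\square$

\end{document}
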